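\documentclass[longbibliography,twocolumn]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbb{I}}

\begin{document}

\title{Self-tuning transmitter for quantum key distribution with certified phase randomisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optically injection-locked transmitters for quantum key distribution (QKD) can be tuned automatically to a low error rate and a low residual interference visibility. However, a low visibility does not certify the phase randomisation on which security depends, and an eavesdropper can forge it when it is measured at the receiver. Here, we propose a self-tuning scheme whose fitness function is a proven finite key length, valid against general attacks. A local monitor measures the phase steps between master laser pulses and heralds the usable rounds. The steps are assumed to be independent, but their distribution is unknown and arbitrary, and the encoded phase may carry over into later pulses. We prove that $O(\log N)$ measured harmonics of this distribution certify a block of $N$ rounds. Secure key can therefore be generated before the search has converged. With an exact monitor and long blocks, the tuned transmitter tolerates the same channel loss as a perfectly randomised source. For Gaussian phase diffusion at 2\% visibility it retains 92\% of the ideal key rate. The results are theoretical.
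\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution (QKD) provides secret keys whose security does not depend on the computing power of an eavesdropper, Eve \cite{bb84}. Most practical systems use weak laser pulses with decoy states \cite{decoy,Ma2005}. This requires each signal to have an independent, uniformly random global phase, without which the proven key rate is much lower \cite{LoPreskill}.

Optical injection locking (OIL) offers a compact way to prepare such signals. A gain-switched master laser supplies both the random global phase and the encoded phase, and a slave laser converts them into short pulses \cite{Yuan2016}. The driving parameters are strongly coupled and must be tuned for each device. Lo \emph{et al.} automated this task with a genetic algorithm (GA), reaching a quantum bit error rate (QBER) of about 2.5\% and a residual visibility below 2\% \cite{Lo2022}. Reinforcement learning has since been applied to OIL transmitters \cite{RL}, and machine learning has been proposed for real-time tuning of QKD parameters \cite{AML}.

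While the GA finds good operating points, its fitness does not establish that they are secure. It tests phase randomisation through a single moment of the phase distribution, which in the field is measured after the light has passed through Eve's channel. No key is produced during the search.

The obvious remedy would be to insert a security proof for imperfect phase randomisation \cite{Nahar2023,Curras2024} into the fitness function. However, the proof for correlated phases \cite{Curras2024} needs a lower bound on the conditional phase density, which has been obtained from measurements by assuming Gaussian noise \cite{Kobayashi2014,Marcomini2025}. A tuner visits regimes where this shape is not assured. The rates given are asymptotic, and the tolerable loss falls as the correlations grow \cite{Marcomini2025}. That proof also assumes that a symbol affects only its own pulse. In an OIL transmitter the symbol shifts the phase of the master laser, so any surviving coherence passes it on to later pulses. A recent numerical finite-key framework covers many imperfections, but takes a characterisation of the emitted states as its input \cite{Navarrete2026}. A recent analytical proof for correlated encoders leaves phase correlations open \cite{Curras2026}.

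In fully passive QKD, Wang \emph{et al.} observed that a \emph{known} non-uniform phase distribution can be flattened by measuring the phase locally and discarding some signals \cite{Wang2023}. We adopt this idea. A self-tuning transmitter, however, does not know its distribution. It has only finitely many noisy readings, from which no lower bound on a density can be inferred without further assumptions.

Here, we show that no density bound is needed. We prove that a logarithmic number of measured harmonics certifies phase randomisation, with a penalty that does not grow with the channel loss. We derive a closed-form finite key length that allows for carry-over and for a mistuned encoder, and use it as the fitness. To our knowledge, this is the first self-tuning OIL scheme with a security proof, and the first certification of correlated laser phases for decoy-state QKD that assumes nothing about the shape of their distribution.

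\section{Results}

\subsection{Certified parameter search}

Let $x$ denote a setting of the six parameters tuned in Ref.~\cite{Lo2022}: the slave temperature, the two bias currents, the injection power, the delay and the modulation amplitude. Candidate settings may come from a grid, a GA or any other rule.

For each candidate, Alice closes her output and calibrates the lasers with a local monitor. This yields a certificate, consisting of confidence bounds on the phase randomisation and on the encoding. The fitness of the candidate is the key length that the certificate supports on a nominal channel.

Between calibrations, Alice may send Bob a block of signals at any calibrated setting. During the block, the monitor reads the phase step between each pair of neighbouring master pulses. We call this step a \emph{link}. Alice \emph{heralds} each link with a probability that is lower for the more common readings. A round is \emph{kept} if the links on both sides of it are heralded. This selection is made in post-processing, and all pulses, kept or not, are sent to Eve.

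\subsection{Transmitter model}

We make the following assumptions at each setting.

(M1) \emph{Signals.} In round $t=1,\dots,N$, Alice draws an intensity $I_t\in\{\mu,\nu,0\}$, with $\mu>\nu>0$ and probabilities $p_I$. Independently, she draws a symbol $a_t\in\{0,1,2,3\}$. Even symbols form the key basis $Z$, odd symbols form the test basis $X$, and the two symbols of a basis are equally likely. She emits the coherent pulses
\begin{equation}
\ket{\sqrt{I_t/2}\,e^{i(\phi_t+\alpha_t)}}\ket{\sqrt{I_t/2}\,e^{i(\phi_t+\alpha_t+\theta_t)}},
\end{equation}
and the master phase evolves as
\begin{equation}
\phi_{t+1}=\phi_t+\chi_t+\Delta_t .
\label{walk}
\end{equation}
Here $\alpha_t$ is the locking offset of the slave and $\theta_t$ is the encoded phase, ideally $a_t\pi/2$. The term $\chi_t$ is the phase that the master gains during the round, including the carried-over symbol. The triple $(\alpha_t,\theta_t,\chi_t)$ is drawn afresh in each round from an unknown distribution that depends only on $x$ and $a_t$.

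(M2) \emph{Links.} The steps $\Delta_t$ are independent of each other and of the variables in (M1). They share an unknown distribution $g$, which need not have a density. Eve may know $\phi_1$.

(M3) \emph{Monitor.} A two-quadrature delay interferometer reads $\Delta_t$ from a bright tap of the master. During calibration it also reads $\theta_t$ from a tap of the slave. Each reading has an independent additive error $\xi$, with known non-zero $\lambda_k=\E e^{ik\xi}$. We call the monitor exact if $\xi=0$. All distributions stay fixed between a calibration and the blocks that rely on it.

(M4) \emph{Laboratories.} Eve can neither inject light into the transmitter nor see the readings taken during a block. The lasers are switched off between runs, so that different runs are independent. Bob chooses his basis independently in each round. His detectors are memoryless, with a basis-independent detection probability.

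We describe the transmitter by the moments
\begin{equation}
c_k=\E e^{ik\Delta},\qquad m_a=\E[e^{i\theta}\,|\,a].
\end{equation}
The visibility between neighbouring master pulses is $V=|c_1|$. The next statement explains why the monitor must be local and must look beyond $V$. It uses the familiar ideas of attacking a calibration \cite{Jain2011} and of unambiguous state discrimination \cite{Dusek2000}.

\begin{proposition}
(a) Eve can make any transmitter of this model appear perfectly phase randomised to Bob.

(b) For every $K_0$, there is a transmitter with ideal encoding and $c_1=\dots=c_{K_0}=0$ for which, at sufficiently small channel transmittance $\eta$, an intercept-resend attack reproduces the statistics of an ideal source.
\end{proposition}

\begin{proof}
For (a), Eve applies an independent uniform phase shift to each round and records its value.

For (b), let $\phi_1=\alpha_t=\chi_t=0$, and let $g$ be uniform on the multiples of $2\pi/(K_0+1)$. Each signal is then one of finitely many coherent states. These are linearly independent, so Eve can identify each without error with a common probability $P>0$. Suppose $\eta\mu\le P$. After identifying a signal of intensity $I$, she sends, with probability $(1-e^{-\eta I})/P$, the non-vacuum part of the ideal signal of intensity $\eta I$. In all other cases she sends vacuum. Bob receives exactly the ideal state.
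\end{proof}

By (a), a receiver-side check \cite{Lo2022,Halci2026} is informative only on a trusted channel. Otherwise, it cannot penalise a master laser that never falls below threshold. In case (b) no secret key exists \cite{Curty2004}, so no fixed number of harmonics suffices at all losses.

\subsection{Phase randomisation certification}

Alice heralds a link with reading $y$ with probability
\begin{equation}
A(y)=\sum_{|j|\le J}A_je^{ijy}\in[0,1].
\end{equation}
We write $\|A\|=\sum_j|A_j|$ and define
\begin{equation}
b_k=\E[A(\Delta+\xi)e^{ik\Delta}]=\sum_jA_j\lambda_jc_{k+j}.
\label{bk}
\end{equation}
For a chosen integer $K$, the heralding probability $h$ and the residual non-uniformity $D$ are
\begin{equation}
h=b_0,\qquad D=\frac1h\sum_{1\le|k|\le2K}|b_k| .
\end{equation}

A calibration takes $n$ link readings $y_l$ and forms the estimates $\hat c_k=\sum_le^{iky_l}/(n\lambda_k)$. Substituting them in Eq.~\eqref{bk} gives $\hat b_k$. In the same way, $n$ readings for each symbol give $\hat m_a$. We fix a failure probability $\eps$ and set
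\begin{gather}
L=\ln\frac1\eps,\qquad \beta=\frac{1+\sqrt{2L}}{\sqrt n},\nonumber\\
W=\sum_{k=1}^{2K+J}\frac1{|\lambda_k|},\qquad \zeta=2\|A\|W\beta .
\end{gather}
The certificate consists of
\begin{equation}
h^-=\hat b_0-\zeta,\qquad
D^+=\frac{1}{h^-}\Big(\zeta+\sum_{1\le|k|\le2K}|\hat b_k|\Big),
\end{equation}
together with any complex $r$ and $\delta\in(0,1)$ such that
\begin{equation}
|r|\le1-\delta,\qquad \max_a|\hat m_a-ri^a|+\beta/|\lambda_1|\le\delta .
\label{enc}
\end{equation}
It is \emph{admissible} if $h^->0$, $D^+<1/2$ and Eq.~\eqref{enc} holds. A setting with no admissible certificate produces no key. The proofs of the remaining results are in the Appendix.

\begin{lemma}\label{cal}
Except with probability $5\eps$, all admissible certificates from a calibration are correct, meaning that
\begin{equation}
h\ge h^-,\qquad D\le D^+,\qquad \max_a|m_a-ri^a|\le\delta .
\label{correct}
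\end{equation}
On the same event, $|\hat m_a-m_a|\le\beta/|\lambda_1|$, and every rule $A$ with $h>2\zeta$ satisfies
\begin{equation}
h^-\ge h-2\zeta,\qquad D^+\le\frac{hD+2\zeta}{h-2\zeta}.
\label{complete}
\end{equation}
\end{lemma}

Alice may therefore choose $A$ after seeing the calibration data. Maximising $h^-$ under a bound on $D^+$ is a convex problem.

Heralded links are still not uniform, and their high harmonics are unknown. Our central result shows that most kept rounds nevertheless behave as ideal ones. Define
\begin{equation}
\tau=(1-2D^+)^2,\qquad \gamma=h^-(1-2D^+),
\end{equation}
and, for any $z>1$ with $e^{-\mu(z-1)}>1-\gamma$,
\begin{equation}
\eps_K=2\left[\frac{N\gamma\,z^{-K-1}}{e^{-\mu(z-1)}-(1-\gamma)}\right]^{1/2}.
\label{epsK}
\end{equation}

\begin{theorem}\label{iso}
Suppose that the certificate is admissible and correct. Without affecting the experiment, a random subset of the heralded links can be marked as \emph{cut} so that the following holds. Call a round \emph{isolated} if both of its links are cut.

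(a) Any set of $C$ kept rounds, selected without access to the marks, contains at least $\tau C-\sqrt{2CL}$ isolated rounds, except with probability $\eps$.

(b) The joint state of the light, Alice's choices, the heralds and the marks is within trace distance $\eps_K$ of a reference state. In that state, given the heralds and marks, each isolated round is exactly phase randomised, and its light and choices are independent of all other rounds.
\end{theorem}

For fixed $\gamma$ and $\mu$, a value $K=O(\log(N/\eps))$ gives $\eps_K\le\eps$. Part (a) applies to the rounds that Eve allows Bob to detect. The imperfection thus affects about a fraction $1-\tau$ at most of the \emph{detections}, whatever the loss. By contrast, worst-case tagging \cite{GLLP} must allow every imperfect \emph{emission} to be detected.

\subsection{Key rate optimisation}

After a block, Alice and Bob announce the heralds, detections, bases and intensities, together with their bits in the $X$ basis. Among the kept and detected rounds of intensity $I$, let $C_{Z,I}$ and $C_{X,I}$ count those in which both used $Z$ and both used $X$, respectively. Let $C_{E,I}$ count the errors among the latter. The $Z$ rounds form the raw key. Error correction discloses $\ell_{\rm EC}$ bits, a number fixed by the calibration and the announcements. It is verified with a two-universal hash of $\lceil\log_2(1/\eps)\rceil$ bits.

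For each class $T\in\{Z,X,E\}$, let $C_T=\sum_IC_{T,I}$ and $u_T=\sqrt{C_TL/2}$, and define
\begin{align}
y^+_{T,I}&=\frac{e^I}{p_I}\left(C_{T,I}+u_T\right),\\
y^-_{T,I}&=\frac{e^I}{p_I}\left(\tau C_{T,I}-\sqrt{2C_{T,I}L}-u_T\right).
\end{align}
Let $\pi_j=\sum_Ip_Ie^{-I}I^j/j!$ and $\kappa=(1-\delta)/(1+\delta)$. For $T=Z,X$, set
\begin{align}
S_T&=\frac{\pi_1\left[\mu^2y^-_{T,\nu}-\nu^2y^+_{T,\mu}-(\mu^2-\nu^2)y^+_{T,0}\right]}{\mu\nu(\mu-\nu)},\\
s_T&=\kappa S_T-u_T .
\end{align}
Finally, let $v=\pi_1(y^+_{E,\nu}-y^-_{E,0})/\nu$ and
\begin{equation}
e_{\rm ph}=\frac{v}{s_X}+\sqrt{L\Big(\frac1{s_Z}+\frac1{s_X}\Big)\Big(1+\frac1{s_X}\Big)} .
\label{eph}
\end{equation}

\begin{theorem}\label{key}
Suppose that the certificate is admissible and correct, and let $H$ be the binary entropy. Two-universal hashing of the raw key to
\begin{equation}
\ell=\left\lfloor s_Z[1-H(e_{\rm ph})]-\ell_{\rm EC}-3\log_2(1/\eps)\right\rfloor
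\label{length}
\end{equation}
bits is $(17\eps+3\eps_K)$-secure against general attacks. No key is output unless verification succeeds, $s_Z,s_X\ge1$, $0\le e_{\rm ph}\le1/2$ and $\ell>0$.
\end{theorem}

To predict performance, we use the usual high-loss channel model, which plays no part in security. The gain is $Q_I=Q_0+\eta I$ and the error gain is $G_I=Q_0/2+\eta Ie_{\rm opt}$. The optical error rate $e_{\rm opt}$ of a basis is the average of $[1-\mathrm{Re}(m_ai^{-a}e^{-i\vartheta})]/2$ over its two symbols, where $\vartheta$ is the setting of Bob's phase shifter. We take $\ell_{\rm EC}=\lceil fC_ZH(G/Q)\rceil$ with $f>1$, where $Q$ and $G$ are the predicted $Z$-basis values averaged over $I$.

We define the fitness as
\begin{equation}
\psi(x)=\max\ \ell/N ,
\end{equation}
where $\ell$ is evaluated at the counts predicted from the $\hat m_a$ and $(h^-)^2N$ kept rounds. The maximum is over $\vartheta$ and the admissible certificates with $\eps_K$ below a fixed tolerance $\bar\eps$. If there are none, $\psi=0$.

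Call the encoding \emph{balanced} if $m_a=m_0i^a$ with $|m_0|<1$. Both bases then have the same error rate, and for large counts Eq.~\eqref{length} gives the rate
\begin{multline}
R=h^2p_{ZZ}\Big\{\pi_1Y\Big[1-H\Big(\frac{e^\nu G_\nu-\tau G_0}{\nu Y}\Big)\Big]\\
-fQH(G/Q)\Big\}.
\label{rate}
\end{multline}
Here $p_{ZZ}$ is the probability that both users choose $Z$, and
\begin{equation}
Y=\kappa\,\frac{\tau\mu^2e^\nu Q_\nu-\nu^2e^\mu Q_\mu-(\mu^2-\nu^2)Q_0}{\mu\nu(\mu-\nu)}.
\end{equation}
Setting $h=\tau=\kappa=1$ recovers the standard vacuum-plus-weak-decoy rate of a perfectly randomised source \cite{Ma2005}, which we denote by $R_0$.

\begin{theorem}\label{tune}
Consider a tuner that performs at most $M$ calibrations and sends at most $B$ blocks.

(a) For any way of choosing settings and certificates from calibration data and public data, the keys are jointly $[5M\eps+B(17\eps+3\bar\eps)]$-secure.

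(b) If these choices use only calibration data, Eve has no influence on them.

(c) Suppose that the monitor is exact and the channel follows the model. The tuner calibrates $M$ fixed candidates, with $n=\lceil\sqrt N\rceil$ and $J=K=\lceil\ln^2N\rceil$, and selects the one of highest fitness. Let $x$ be any candidate with balanced encoding whose links have a positive density $g_x$ with an absolutely convergent Fourier series. Then, as $N\to\infty$, a block at the selected setting has
\begin{equation}
\frac{\ell}{N}\ge q(x)^2R_0(x)-o(1),\qquad q(x)=2\pi\min g_x,
\label{limit}
\end{equation}
with probability at least $1-5M\eps-o(1)$.
\end{theorem}

The calibrations in (c) take a vanishing fraction of the pulses. Since $q$ does not depend on $\eta$, Eq.~\eqref{limit} is positive at every loss at which $R_0$ is positive. The factor $q^2$ is also the best possible for a selection that makes both links of a kept round exactly uniform and independent. Indeed, the selected part of their joint density must be constant, so it cannot exceed $(\min g_x)^2$.

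For Gaussian phase diffusion, $c_k=V^{k^2}$ up to a rotation, and
\begin{equation}
q=1-2V+2V^4-2V^9+\dots,
\end{equation}
which is positive for every $V<1$. Visibilities of 2\%, 10\% and 30\% give $q^2=0.92$, $0.64$ and $0.17$, respectively.

To illustrate the cost of a finite calibration, we take values from Ref.~\cite{Lo2022}: $\mu=0.4$, $\nu=0.1$, $V=0.02$ and $e_{\rm opt}=0.025$. We suppose that the links are Gaussian and the encoding is balanced, although Alice does not know this. We choose Gaussian monitor noise of $0.01$ rad, $N=10^{12}$, $n=10^{11}$, $\eps=10^{-11}$, $K=40$, $J=1$ and
\begin{equation}
A(y)=(1-0.04\cos y)/1.04 .
\label{cosine}
\end{equation}
Equation~\eqref{bk} gives $h=0.9608$ and $hD=7.7\times10^{-4}$, compared with $D=0.04$ without heralding. We have $W=91$ and $\zeta=4.7\times10^{-3}$. Lemma~\ref{cal} then guarantees $D^+\le0.011$, $\tau\ge0.956$ and $\gamma\ge0.93$, and allows $\kappa\ge0.9998$. Taking $z=7$ gives $\eps_K<10^{-10}$. Without heralding ($A=1$), it guarantees $\tau\ge0.81$, and $z=6$ gives $\eps_K<2\times10^{-9}$. The resulting rates follow from $Y/\eta=\kappa(1.4736\tau-0.4973)$ and are listed in Table~\ref{rates}.

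\begin{table}[ht]
\centering
\caption{Values of Eq.~\eqref{rate} for the example in the text, with $f=1.16$, $Q_0=0$ and $p_\mu,p_{ZZ}\to1$. The middle rows include the calibration uncertainty. Fluctuations of Bob's counts are omitted in all rows.}
\label{rates}
\begin{tabular}{lcccc}
\hline
 & $h^2$ & $\tau$ & $R/\eta$ & $R/R_0$\\
\hline
Perfect randomisation & 1 & 1 & 0.135 & 1\\
Certified, no heralding & 1 & 0.81 & 0.063 & 0.47\\
Certified, Eq.~\eqref{cosine} & 0.923 & 0.956 & 0.109 & 0.81\\
Limit of Eq.~\eqref{limit} & 0.922 & 1 & 0.124 & 0.92\\
\hline
\end{tabular}
\end{table}

The fitness also fixes the relative weight of the two tuning goals, which Ref.~\cite{Lo2022} sets by hand. At this operating point, Eq.~\eqref{limit} shows that one percentage point of visibility costs about 4\% of the key, while a tenth of a percentage point of QBER costs about 3\%.

\section{Discussion and conclusion}

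The scheme improves what a tuner can guarantee. We have performed no experiment or simulation, and we do not claim a shorter search time on real hardware. The calibration in our example takes 100~s of link readings at 1~GHz, compared with 14~s per evaluation in Ref.~\cite{Lo2022}. Only settings used for key need this precision, so candidates can first be screened with short calibrations. Theorem~\ref{tune}(c) compares the selected setting with the other candidates, and finding good candidates remains the task of the search heuristic.

The main practical cost is the monitor, whose noise must be characterised up to the harmonic $2K+J$. Heralding also requires a reading for every link. The choice $A=1$ removes this last requirement at a lower key rate. We have not evaluated the semidefinite programs of Refs.~\cite{Curras2024,Navarrete2026}, which need no per-pulse readings, and we make no numerical comparison with them at a fixed loss.

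The assumptions (M1)--(M4) are not tested by the certificate. They exclude intensity errors, spectral side channels and drift after calibration. Some independence assumption is unavoidable, since readings alone cannot distinguish random phases from a sequence known to Eve. References~\cite{Curras2024,Marcomini2025} allow longer memory than (M2). In the Appendix we show that links with a memory of $m$ steps and a known conditional density give the rate $q^{m+2}R_0$, again with the full loss tolerance. Certifying such memory without a model remains open. Finally, Eq.~\eqref{enc} requires the encoding noise $1-|m_a|$ to exceed the calibration error. This holds comfortably at the reported QBER.

In conclusion, we have shown that an OIL transmitter can tune itself towards a proven key length, without trusting the channel and without a model for the shape of its phase noise. Within the stated assumptions, a poor setting shortens the key but does not compromise it. Key generation can therefore begin as soon as the search finds one usable setting.

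\section{Data availability}

No data were generated. All numerical values are either quoted from the cited work or obtained directly from the formulas above.

\section{Appendix}

We repeatedly use McDiarmid's inequality \cite{McDiarmid}. Suppose that a function of independent variables changes by at most $\sigma_l$ when the $l$th variable is changed. Then it deviates from its mean in a given direction by more than $(L\sum_l\sigma_l^2/2)^{1/2}$ with probability at most $\eps$.

\section*{Proof of Lemma \ref{cal}}

Each $\hat c_k$ is unbiased, with variance at most $1/(n|\lambda_k|^2)$. The sum $\sum_{k=1}^{2K+J}|\hat c_k-c_k|$ therefore has mean at most $W/\sqrt n$. One reading changes it by at most $2W/n$, so it is at most $W\beta$ except with probability $\eps$. The same argument gives $|\hat m_a-m_a|\le\beta/|\lambda_1|$, except with probability $\eps$ for each of the four symbols.

Suppose that all five bounds hold. They do not involve $A$. Since $\hat c_0=c_0$, $\hat c_{-k}=\hat c_k^*$ and $|\lambda_j|\le1$, Eq.~\eqref{bk} gives
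\begin{equation}
\sum_{|k|\le2K}|\hat b_k-b_k|\le2\|A\|W\beta=\zeta
\end{equation}
for every $A$. Equations~\eqref{correct} and \eqref{complete} follow from the triangle inequality. \qed

\section*{Proof of Theorem \ref{iso}}

\emph{Step 1: removing the low harmonics.} Let $g_A$ be the distribution of a heralded link. Its harmonics are $d_k=b_k/h$. For $1\le|k|\le K$, consider the equations
\begin{equation}
w_k=-d_k-\sum_{\substack{1\le|j|\le K\\ j\ne k}}d_{k-j}w_j .
\label{fixed}
\end{equation}
Because $1\le|k-j|\le2K$, the right-hand side defines a contraction in the $\ell^1$ norm with constant at most $D$. Its unique fixed point satisfies $\sum_k|w_k|\le D/(1-D)$. The map preserves the symmetry $w_{-k}=w_k^*$, so the fixed point has this symmetry too. Hence
\begin{equation}
w(\Delta)=(1-D)\Big(1+\sum_{1\le|j|\le K}w_je^{-ij\Delta}\Big)
\end{equation}
is real and lies in $[1-2D,1]$. By Eq.~\eqref{fixed},
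\begin{equation}
\int w(\Delta)e^{ik\Delta}\,dg_A=0,\qquad 1\le|k|\le K .
\label{vanish}
\end{equation}

Mark each heralded link as cut, independently, with probability $w(\Delta_t)$. The marks exist only in the proof, so nobody needs to know $w$. Each link is then cut independently with probability at least $\gamma$, and the first $K$ harmonics of a cut link vanish. This resembles the splitting of a density into a uniform part and a remainder \cite{Nummelin,Nahar2023,Curras2024}, but it needs no density.

\emph{Step 2: counting.} The marks can be drawn after the protocol has ended. Condition on all links, all heralds and the selected set. The marks are then independent, and each heralded link is cut with probability at least $1-2D^+$. The expected number of isolated rounds in the set is thus at least $\tau C$.

A mark changes this number by at most the number $\sigma_l\le2$ of selected rounds next to its link. As $\sum_l\sigma_l=2C$, we have $\sum_l\sigma_l^2\le4C$. This proves (a).

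\emph{Step 3: the reference state.} Define the reference state by giving every cut link the uniform distribution and leaving all else unchanged. For an isolated round $t$, Eq.~\eqref{walk} shows that $\phi_t$ is then uniform and independent of the earlier rounds and of the other variables of round $t$. Likewise, $\phi_{t+1}$ is uniform and independent of everything up to round $t$, including $\chi_t$. The reference state therefore has the properties claimed in (b).

\emph{Step 4: distance to the reference state.} Condition on the heralds, the marks, $\phi_1$, the choices and triples of (M1), and the uncut links. These have the same distribution in both states. The cuts divide the block into clusters $1,2,\dots$, with photon number operators $\hat n_1,\hat n_2,\dots$. The light is a fixed pure state acted on by the cut links. The link just before cluster $l$ acts as $\exp(i\Delta\sum_{j\ge l}\hat n_j)$.

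Consider the block of the density matrix between cluster photon numbers $(n_j)$ and $(n'_j)$. Averaging over the link before cluster $l$ multiplies it by the harmonic of that link of order $\sum_{j\ge l}(n_j-n'_j)$. Suppose that all $n_j,n'_j\le K$. If $n_j=n'_j$ for all $j\ge2$, every factor equals one in both states. Otherwise, take the largest $l\ge2$ with $n_l\ne n'_l$. The corresponding order is $n_l-n'_l$, whose modulus lies between 1 and $K$. That factor vanishes in both states, by Eq.~\eqref{vanish}.

The two averages therefore agree on the subspace in which no cluster has more than $K$ photons. Let $P$ be the weight of the pure state outside this subspace. Projecting onto the subspace and normalising moves the state by a trace distance $\sqrt P$, so the two averaged states differ by at most $2\sqrt P$. By concavity, the unconditioned distance is at most $2\sqrt{\E P}$.

\emph{Step 5: large clusters.} Fix a round, and let $\Lambda$ be the number of rounds from it to the end of its cluster. This number is stochastically dominated by a geometric variable with success probability $\gamma$. Given $\Lambda$ and the intensities, the photon number in these rounds is Poissonian with mean at most $\mu\Lambda$. By Markov's inequality, it exceeds $K$ with probability at most
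\begin{equation}
z^{-K-1}\,\E e^{\mu(z-1)\Lambda}\le\frac{\gamma z^{-K-1}}{e^{-\mu(z-1)}-(1-\gamma)} .
\end{equation}
Summing over the $N$ starting rounds bounds $\E P$ and gives Eq.~\eqref{epsK}. \qed

\section*{Proof of Theorem \ref{key}}

We use the following standard consequence of the entropic uncertainty relation and the leftover hash lemma \cite{Tomamichel2012,Tomamichel2017,Tupkary}. Suppose that $s$ of Alice's raw key bits result from measuring qubits in $Z$. Suppose also that, if both users measured these rounds in $X$, their error rate would exceed $e\le1/2$ with probability at most $\omega$. If $\ell'$ bits are disclosed and the raw key is hashed to $\ell$ bits, with no output when verification fails, then its distance from an ideal secret key is at most
\begin{equation}
2\sqrt\omega+\tfrac12\,2^{-[s(1-H(e))-\ell'-\ell]/2}.
\label{LHL}
\end{equation}

\emph{Step 1: reduction.} We analyse the reference state. This changes both the real output and its ideal counterpart by at most $\eps_K$, at a total cost of $2\eps_K$. Let $C'_{T,I}\le C_{T,I}$ count the isolated rounds of each class. By Theorem~\ref{iso},
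\begin{equation}
C'_{T,I}\ge\tau C_{T,I}-\sqrt{2C_{T,I}L}
\end{equation}
holds for $(T,I)=(Z,\nu)$, $(X,\nu)$ and $(E,0)$, except with probability $3\eps+\eps_K$ in the reference state.

\emph{Step 2: decoy estimation.} We apply the argument of Ref.~\cite{Lim2014} to the isolated rounds. Each has a definite photon number $j$, and given $j$ the emitted light is independent of its intensity. The intensities of these rounds can therefore be drawn last, independently, with probabilities $p_Ie^{-I}I^j/(j!\pi_j)$. Let $N_{T,j}$ count the isolated $j$-photon rounds of class $T$, and put
\begin{equation}
y_{T,I}=\sum_j\frac{I^j}{j!}\frac{N_{T,j}}{\pi_j}.
\end{equation}
Then $C'_{T,I}$ has conditional mean $p_Ie^{-I}y_{T,I}$. It deviates in a given direction by more than $u_T$ with probability at most $\eps$. Together with Step 1, the eight quantities $y^\pm_{T,I}$ used in $S_Z$, $S_X$ and $v$ bound the corresponding $y_{T,I}$, except with a further probability $8\eps$.

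Since $\mu^2\nu^j\le\nu^2\mu^j$ for $j\ge2$, we have
\begin{multline}
\mu^2y_{T,\nu}-\nu^2y_{T,\mu}-(\mu^2-\nu^2)y_{T,0}\\
\le\mu\nu(\mu-\nu)N_{T,1}/\pi_1 .
\end{multline}
Also, $y_{E,\nu}-y_{E,0}\ge\nu N_{E,1}/\pi_1$. Hence $N_{T,1}\ge S_T$ for $T=Z,X$, and $N_{E,1}\le v$.

\emph{Step 3: encoding flaws.} Write
\begin{equation}
\rho(m)=\frac12\begin{pmatrix}1&m^*\\ m&1\end{pmatrix}.
\end{equation}
An isolated single photon with symbol $a$ is in the state
\begin{equation}
\rho(m_a)=(1-\delta)\,\rho\Big(\frac{ri^a}{1-\delta}\Big)+\delta\,\rho\Big(\frac{m_a-ri^a}{\delta}\Big).
\end{equation}
Both terms are valid states by Eqs.~\eqref{enc} and \eqref{correct}. Label the round \emph{ideal} when it is drawn from the first term. That term is the BB84 state $\rho(i^a)$ after a rotation and a dephasing that do not depend on $a$. We hand both operations to Eve.

In either basis, the ideal terms contribute $(1-\delta)\id/2$ to the average state $\bar\rho$, and $\bar\rho\le(1+\delta)\id/2$. Alice could equivalently keep a purification of $\bar\rho$ and measure it after Bob's detection to obtain her bit and the label. The outcome `ideal' then has the measurement operator
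\begin{equation}
\tfrac12(1-\delta)(\bar\rho^{-1})^{\mathsf T}\ge\kappa\,\id .
\end{equation}
When the purifications are measured in turn, each round is ideal with probability at least $\kappa$, whatever the previous outcomes. The number $s'_T$ of ideal rounds in class $T=Z,X$ thus stochastically dominates a binomial variable with parameters $N_{T,1}\le C_T$ and $\kappa$. It follows that $s'_Z\ge s_Z$ and $s'_X\ge s_X$, except with a further probability $2\eps$.

\emph{Step 4: phase errors.} In an ideal round, Alice could equivalently send half of a maximally entangled pair. By (M4), Bob's detection can be decided before his basis. The common bases of the detected, basis-matched ideal rounds are therefore independent, identically distributed, and independent of their quantum state.

Imagine measuring all these rounds in $X$. Given $s'_Z$ and $s'_X$, the test rounds form a uniformly random subset. Serfling's inequality, in the form of Ref.~\cite{Tomamichel2012}, states that the error rate of the key rounds exceeds that of the test rounds by more than
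\begin{equation}
\sqrt{L(1/s'_Z+1/s'_X)(1+1/s'_X)}
\end{equation}
with probability at most $\eps^2$. When the bounds of Steps 1--3 hold, the test error rate is at most $v/s_X$, and this margin is at most the one in Eq.~\eqref{eph}.

\emph{Step 5: secrecy.} Let $\Omega$ denote the announcements, marks, photon numbers and labels, all of which we give to Eve. The record $\Omega$ determines $\ell$, $\ell_{\rm EC}$ and whether the bounds of Steps 1--3 hold. Records on which they fail have total probability at most $13\eps+\eps_K$, and contribute at most this much to the distance.

For every other record with $\ell>0$, let $\omega(\Omega)$ be the conditional probability that the $X$ error rate of the ideal key rounds exceeds $e_{\rm ph}$. Step 4 gives $\sum_\Omega\Pr(\Omega)\omega(\Omega)\le\eps^2$. We apply Eq.~\eqref{LHL} to each such record and average, as in the variable-length argument of Ref.~\cite{Tupkary}. The first term contributes at most $2\eps$ by concavity, and the second at most $\eps$ by Eq.~\eqref{length}.

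Verification accepts unequal keys with probability at most $\eps$. Adding the cost $2\eps_K$ of Step 1 gives $17\eps+3\eps_K$. \qed

\section*{Proof of Theorem \ref{tune}}

(a) Give all calibration data to Eve. Each calibration uses fresh readings, so Lemma~\ref{cal} holds conditionally on everything before it. Histories containing an incorrect certificate have probability at most $5M\eps$. Up to the first such certificate, Theorem~\ref{key} applies to each block, for any information that Eve already holds. The blocks can then be replaced by ideal ones in turn, and their errors add. This is the standard composition argument \cite{Portmann2022}, also used for adaptive settings in Ref.~\cite{Lemonwala2026}.

(b) By (M1)--(M4), the distribution of the calibration readings depends only on the setting. By induction, the sequence of choices has the same distribution under every attack.

(c) We may assume $R_0(x)>0$, and we work on the event of Lemma~\ref{cal}. Let $F=2\pi g_x\ge q>0$. By Wiener's lemma, $q/F$ has an absolutely convergent Fourier series. Its Fej\'er means are trigonometric polynomials with values in $[0,1]$, and they converge to it in the norm $\|\cdot\|$. This norm is submultiplicative. For any small $\sigma>0$, there is therefore a fixed rule $A$ with $\|AF-q\|\le\sigma$. It has $h\ge q-\sigma$ and $hD\le\sigma$ for every $K$.

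For an exact monitor $W=3K$, so $\zeta=O(N^{-1/4}\ln^2N)\to0$. For large $N$, Eq.~\eqref{enc} holds with $r=m_0$ and $\delta=2\beta\to0$. By Eq.~\eqref{complete}, $\gamma$ is bounded away from zero. We can thus fix $z>1$, and $\eps_K\to0$. Equations~\eqref{complete} and \eqref{rate}, with $\sigma$ arbitrarily small, give $\psi(x)\ge q^2R_0(x)-o(1)$.

The selected setting has at least this fitness. Its $h^-$ and its predicted $s_Z/N$ and $s_X/N$ are therefore bounded away from zero. Its predicted error rates differ from the true ones by $O(\beta)$. By McDiarmid's inequality, with probability tending to one, its counts equal $(h/h^-)^2\ge1$ times the predicted counts, up to $o(N)$. Apart from $o(1)$ terms, $\ell/N$ is homogeneous of degree one in the normalised counts and uniformly continuous in this region. Equation~\eqref{limit} follows. \qed

\section*{Links with memory}

Suppose that the density $g(\Delta_t\,|\,\text{past})$ is known, depends only on the previous $m$ links, and is at least $q/2\pi$. The links remain independent of the variables in (M1). With an exact monitor, Alice heralds link $t$ with probability $q/[2\pi g(\Delta_t\,|\,\text{past})]$. She keeps round $t$ if links $t-1,\dots,t+m$ are all heralded.

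For every past, a link is heralded with probability $q$ and is then uniform. The process can therefore be generated by drawing independent heralds first, then independent uniform values for the heralded links, and finally the remaining links in order. Each remaining link depends only on its $m$ predecessors. Both links of a kept round are followed by $m$ heralded links, so no other link depends on them.

Every kept round is thus exactly isolated, as in Step 3 of the proof of Theorem~\ref{iso}. Theorem~\ref{key} holds with $\tau=1$ and $\eps_K=0$. The fraction of rounds kept tends to $q^{m+2}$, which gives the limiting rate $q^{m+2}R_0$ for balanced encoding.

\begin{thebibliography}{99}

\bibitem{bb84} C. H. Bennett and G. Brassard, in \emph{Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing} (1984), p. 175.

\bibitem{decoy} W.-Y. Hwang, Phys. Rev. Lett. \textbf{91}, 057901 (2003); X.-B. Wang, \emph{ibid.} \textbf{94}, 230503 (2005); H.-K. Lo, X. Ma and K. Chen, \emph{ibid.} \textbf{94}, 230504 (2005).

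\bibitem{Ma2005} X. Ma, B. Qi, Y. Zhao and H.-K. Lo, Phys. Rev. A \textbf{72}, 012326 (2005).

\bibitem{LoPreskill} H.-K. Lo and J. Preskill, Quantum Inf. Comput. \textbf{7}, 431 (2007).

\bibitem{Yuan2016} Z. L. Yuan \emph{et al.}, Phys. Rev. X \textbf{6}, 031044 (2016).

\bibitem{Lo2022} Y. S. Lo \emph{et al.}, Self-tuning transmitter for quantum key distribution using machine intelligence, Phys. Rev. Applied \textbf{18}, 034087 (2022).

\bibitem{RL} R. P. Poudel and co-authors, SPIE conference contribution on deep reinforcement learning for the optimisation of optically injection-locked quantum transmitters.

\bibitem{AML} N. Mohamed, J. Kaldari and S. Al-Kuwari, arXiv:2603.04192 (2026).

\bibitem{Nahar2023} S. Nahar, T. Upadhyaya and N. L\"utkenhaus, Phys. Rev. Applied \textbf{20}, 064031 (2023).

\bibitem{Curras2024} G. Curr\'as-Lorenzo, S. Nahar, N. L\"utkenhaus, K. Tamaki and M. Curty, Security of quantum key distribution with imperfect phase randomisation, Quantum Sci. Technol. \textbf{9}, 015025 (2024); arXiv:2210.08183.

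\bibitem{Kobayashi2014} T. Kobayashi, A. Tomita and A. Okamoto, Phys. Rev. A \textbf{90}, 032320 (2014).

\bibitem{Marcomini2025} A. Marcomini \emph{et al.}, EPJ Quantum Technol. \textbf{12} (2025); arXiv:2412.03738.

\bibitem{Navarrete2026} \'A. Navarrete, G. Curr\'as-Lorenzo, M. Pereira and M. Curty, Numerical security analysis for practical quantum key distribution, arXiv:2605.12984 (2026).

\bibitem{Curras2026} G. Curr\'as-Lorenzo, M. Pereira, A. Marcomini, K. Tamaki and M. Curty, Security of decoy-state quantum key distribution with correlated bit-and-basis encoders, arXiv:2605.11767 (2026).

\bibitem{Wang2023} W. Wang \emph{et al.}, Fully passive quantum key distribution, Phys. Rev. Lett. \textbf{130}, 220801 (2023); arXiv:2207.05916.

\bibitem{Jain2011} N. Jain \emph{et al.}, Phys. Rev. Lett. \textbf{107}, 110501 (2011).

\bibitem{Dusek2000} M. Du\v{s}ek, M. Jahma and N. L\"utkenhaus, Phys. Rev. A \textbf{62}, 022306 (2000).

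\bibitem{Halci2026} B. Halc{\i} and R. Kaltenbaek, arXiv:2611.26147 (2026).

\bibitem{Curty2004} M. Curty, M. Lewenstein and N. L\"utkenhaus, Phys. Rev. Lett. \textbf{92}, 217903 (2004).

\bibitem{GLLP} D. Gottesman, H.-K. Lo, N. L\"utkenhaus and J. Preskill, Quantum Inf. Comput. \textbf{4}, 325 (2004).

\bibitem{McDiarmid} C. McDiarmid, in \emph{Surveys in Combinatorics} (Cambridge University Press, 1989), p. 148.

\bibitem{Nummelin} E. Nummelin, Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{43}, 309 (1978).

\bibitem{Tomamichel2012} M. Tomamichel, C. C. W. Lim, N. Gisin and R. Renner, Nat. Commun. \textbf{3}, 634 (2012).

\bibitem{Tomamichel2017} M. Tomamichel and A. Leverrier, Quantum \textbf{1}, 14 (2017).

\bibitem{Tupkary} D. Tupkary, S. Nahar, P. Sinha and N. L\"utkenhaus, Phase error rate estimation in QKD with imperfect detectors, arXiv:2408.17349.

\bibitem{Lim2014} C. C. W. Lim, M. Curty, N. Walenta, F. Xu and H. Zbinden, Phys. Rev. A \textbf{89}, 022307 (2014).

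\bibitem{Portmann2022} C. Portmann and R. Renner, Rev. Mod. Phys. \textbf{94}, 025008 (2022).

\bibitem{Lemonwala2026} M. Lemonwala and L. Niure Kandel, arXiv:2611.29583 (2026).

\end{thebibliography}

\end{document}
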